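\documentclass[12pt,a4paper]{article}

\usepackage{times}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\def\vec#1{\mathbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{1cm}

{\large\bf THE QUANTUM WEYL CURVATURE HYPOTHESIS\\[2mm]
FROM THE SECOND LAW}

\vspace{2cm}

\begin{abstract}
The quantum version of Penrose's Weyl curvature hypothesis postulates
that the primordial fluctuations start in the adiabatic vacuum. It was
proposed as a way to obtain an arrow of time. We prove that, for
linearized gravitons, it is also necessary for one. We consider all
homogeneous and isotropic initial states of product form, pure or
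mixed, Gaussian or not, and the entropy of a joint measurement of the
electric and magnetic Weyl curvature. This entropy obeys the Second Law
in every expanding flat universe with a de~Sitter past and non-negative
$\varrho+p$ if and only if the initial state is the adiabatic
vacuum. The proof combines an echo argument with a new inequality for
the Wehrl entropy under squeezing. We also show that, for the vacuum,
no other Lipschitz function of the squeezing parameter yields such a
law, and that the Boltzmann entropy of the gravitons fails for every
homogeneous and isotropic initial state.
\end{abstract}

\end{center}
\end{titlepage}


\section{Does the Second Law need the vacuum?}

Entropy grows in our Universe, and the usual explanation is that it was
very small to begin with. For the gravitational field, Penrose (1979)
turned this into a geometric condition: the Weyl tensor should vanish
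at initial singularities. The condition cannot be taken over literally
into quantum theory, because the electric and magnetic parts of the
Weyl tensor do not commute. Kiefer (2022) proposed a quantum version,
which for the tensor modes can be put as follows.
\begin{quote}
\textsc{Hypothesis (Quantum)}: {\em In the de~Sitter stage at small
scale factors, every mode of the Weyl tensor is in its adiabatic
vacuum.}
\end{quote}
He combined it with a wave function that factorizes over the modes at
small scale factors (Zeh~2007), and argued that such a beginning leaves
room for entropy to grow. The hypothesis itself remained a conjecture.

Other quantum versions also start from a postulate about the early
state. Ashtekar and Gupt (2017) select a ball of Gaussian states by
minimizing uncertainties in the Planck regime. Beltr\'an-Palau {\em et
al.} (2022) use time-reversal symmetry and low energy at the big
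bang. Kiefer, Chataignier and Tyagi (2024) point out that the
factorized boundary condition leaves the individual factors free. They
list as an open issue whether the choice made by the hypothesis can be
derived from an underlying principle.

We show here that, for the tensor modes, the Second Law is such a
principle. The initial state is fixed before the matter content has
shaped the expansion. We therefore demand that entropy should not
decrease {\em whatever the later expansion may be}, provided that the
null energy condition holds. This is in the spirit of Pusz and
Woronowicz (1978), who characterized equilibrium states by demanding
that no cyclic process extract work from them. We find that exactly one
state meets the demand.

For this we need an entropy. We use the one introduced by Wehrl (1979),
which was applied to cosmological squeezing by Gasperini and Giovannini
(1995) and Kunihiro {\em et al.} (2009). That it increases for the
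vacuum follows quickly from a trace formula of Zakharov and Faddeev
(1971). Ageeva and Stepanov (2026) have recently applied such formulae
to the vacuum persistence probability and to bounds on graviton
production, and we claim no novelty for this ingredient. The new
results are the converse (Theorem~1) and the exclusion of other
entropies (Theorem~2).

But what exactly is the entropy of a quantum Weyl tensor?


\section{Entropy for the quantum Weyl tensor}

We set $\hbar=c=k_{\rm B}=1$ and consider a flat Friedmann--Lema\^{\i}tre
universe with scale factor $a$, conformal time $\eta$ and
$\Hc=a'/a$. Matter has energy density $\varrho$, pressure $p$ and no
anisotropic stress. For each helicity, the canonical tensor variable
$v_{\vec k}=ah_{\vec k}/\sqrt{16\pi G}$ obeys $v''+(k^2-a''/a)v=0$. Put
$b:=(v'-\Hc v)/k$. Then $b'=-kv-\Hc b$, so that $b$ and $b'$ are again
canonically conjugate, and
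\be
\lb{mode}
b''+(k^2-V)\,b=0,\qquad
V:=\Hc^2-\Hc'=a\,(1/a)''=4\pi Ga^2(\varrho+p).
\ee
These variables are the electric and magnetic parts of the linearized
Weyl tensor:
\[
\mathcal E=\frac{k^2h-h''}{4}=-\frac{\sqrt{4\pi G}\,k}{a}\,b',\qquad
\mathcal B=\pm\frac{kh'}{2}=\pm\frac{\sqrt{4\pi G}\,k^2}{a}\,b .
\]
The state annihilated by all
$c_{\vec k}(\eta):=\E^{\I k\eta}(kb_{\vec k}+\I b_{\vec k}')/\sqrt{2k}$
thus minimizes the spatial integral of $\mathcal E^2+\mathcal B^2$ at
time $\eta$. The null energy condition says that $V\geq0$. In a
de~Sitter stage we have $V=0$, the $c_{\vec k}$ are constant, and their
vacuum is the adiabatic (Bunch--Davies) vacuum of that stage.

Let $c_\pm$ be the initial values of $c_{\pm\vec k}$ for one
helicity. By \eqref{mode},
$c_{\pm\vec k}(\eta)=\alpha c_\pm+\beta c_\mp^\dagger$, where
\be
\lb{transfer}
T:=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
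T'=\frac{\I V}{2k}
\begin{pmatrix}1&\E^{2\I k\eta}\\-\E^{-2\I k\eta}&-1\end{pmatrix}T,
\qquad T(-\infty)=1 .
\ee
The squeezing parameter $r$ is defined by $|\alpha|=\cosh r$,
$|\beta|=\sinh r$. The vacuum of the $c_{\pm\vec k}(\eta)$ is
$U(z)|0\rangle$, where $z=-\beta/\alpha$ and
\be
\lb{U}
U(z)=\E^{zc_+^\dagger c_-^\dagger}\,
(1-|z|^2)^{(c_+^\dagger c_++c_-^\dagger c_-+1)/2}\,\E^{-\bar zc_+c_-}.
\ee
We give the unit disc the hyperbolic metric $|\D z|/(1-|z|^2)$. The
matrices $T$ act on it as isometries, and $z=T^{-1}\cdot0$ lies at
distance $r$ from the origin. A later epoch multiplies $T$ from the
left, and hence moves $z$ by a distance equal to the squeezing
parameter of that epoch alone. Delaying $V$ by a time $\tau$ multiplies
$\beta$ by $\E^{2\I k\tau}$.

We call a smooth, non-zero $V\geq0$ of compact support a {\em
pulse}. For a pulse $\lambda w$ with $0\leq\lambda\leq1$, and with
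$\hat w(k):=\int w\,\E^{2\I k\eta}\D\eta$, we have
\be
\lb{pulse}
\alpha=1+\frac{\I\lambda\hat w(0)}{2k}+O(\lambda^2),\quad
\beta=\frac{\I\lambda\hat w(k)}{2k}+O(\lambda^2),\quad
r\leq|\beta|\leq\frac{C_w\lambda}{k(1+k)^4}.
\ee
To see the last bound, put $Y=\bar\alpha+\E^{-2\I k\eta}\beta$. From
\eqref{transfer},
\[
\beta=\frac{\I}{2k}\int\E^{2\I k\eta}\,VY\,\D\eta,\qquad
Y'(\eta)=\int_0^\infty\E^{-2\I ks}(VY)(\eta-s)\,\D s .
\]
By Gronwall's inequality and repeated differentiation of the second
equation, $Y$ and its derivatives are bounded on the support of $w$,
uniformly in $k$ and $\lambda$. Partial integration in the first
equation then gives the bound.

A joint measurement of $\mathcal E$ and $\mathcal B$ with equal and
minimal noise is a measurement in coherent states $|x,y\rangle$,
$x,y\in\mathbb C$. For a state $\rho$ of the pair $\pm\vec k$, its
outcomes have the Husimi density
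$Q=\langle x,y|\rho|x,y\rangle/\pi^2$. The Wehrl entropy
\[
S_{\rm W}(\rho):=-\int Q\ln Q\;\D^2x\,\D^2y-2\ln(\pi\E)
\]
is normalized such that it vanishes for the vacuum, which minimizes it
(Lieb~1978). If the pair starts in the state $\rho$, the same
measurement at time $\eta$ has the entropy
\be
\lb{Phi}
\Phi(z):=S_{\rm W}\big(U(z)^\dagger\rho\,U(z)\big).
\ee
For the vacuum, $Q$ is Gaussian and $\Phi$ equals
\[
K:=-\ln(1-|z|^2)=\ln\cosh^2r=\ln|\alpha|^2 .
\]

By a {\em homogeneous and isotropic product state} we mean a product
over all pairs $\pm\vec k$ and both helicities, in which the factor
$\rho_k$ depends (measurably) on $k=|\vec k|$ only, commutes with the
momentum $c_+^\dagger c_+-c_-^\dagger c_-$, and is invariant under
$c_+\leftrightarrow c_-$. Each $\rho_k$ is assumed to have a finite
mean occupation number, but is otherwise an arbitrary density
matrix. This is the form of the factorized boundary condition, with the
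factors left free and allowed to be mixed. The entropy per comoving
volume changes by
\be
\lb{S}
S(\eta_2)-S(\eta_1)=\frac1{2\pi^2}\int_0^\infty
\Big[\Phi_k\big(z_k(\eta_2)\big)-\Phi_k\big(z_k(\eta_1)\big)\Big]k^2\,\D k .
\ee

Fix an initial de~Sitter stage, $a=-1/(H\eta)$. We call a smooth
universe {\em admissible} if it coincides with this one at early times,
expands throughout, and has $V\geq0$ with compact support.
\begin{quote}
\textsc{Second Law}: {\em In every admissible universe,
$S(\eta_2)\geq S(\eta_1)$ whenever $\eta_1<\eta_2$ lie outside the
support of $V$.}
\end{quote}
Only de~Sitter stages are compared here, so the usual ambiguity in the
notion of a particle plays no role. The integral \eqref{S} then
converges absolutely, by \eqref{pulse} and Lemma~2(a) below. Our main
result is the following.
\begin{quote}
\textsc{Theorem 1}: {\em A homogeneous and isotropic product state obeys
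the Second Law if and only if $\rho_k$ is the adiabatic vacuum for
almost every $k$. In that case $S$ is non-decreasing at all times, and
in terms of cosmic time}
\be
\lb{rate}
\frac{\D S}{\D t}=\pi G^2a^3(\varrho+p)^2 .
\ee
\end{quote}

Sufficiency follows from the trace formula, in the form proved by Killip
and Simon (2009). Let $V$ be square integrable on a half-line and zero
elsewhere. Let $-\D^2/\D\eta^2+V$ have the negative eigenvalues
$-\kappa_j^2$ and the transmission probability $|\alpha(k)|^{-2}$. Then
\be
\lb{trace}
\frac1\pi\int_0^\infty k^2\ln|\alpha|^2\,\D k+\frac23\sum_j\kappa_j^3
=\frac18\int V^2\,\D\eta .
\ee
We apply this to $V$ cut off at time $\eta$. There are no negative
eigenvalues, since $V\geq0$. For the vacuum we thus have
$S(\eta)=(16\pi)^{-1}\int_{-\infty}^\eta V^2\D\eta'$, which is
\eqref{rate}. For weak fields, this corresponds to the perturbative
production law of Zeldovich and Starobinsky (1977).

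Why should all other states fail?


\section{Justification from the Second Law}

The argument has three steps. An echo first shows that the Second Law
fixes the phase average of $\Phi_k$. We then show that only squeezed
vacua have this average. Finally, a single weak pulse excludes initial
squeezing. Throughout, $w$ is a fixed even pulse with support in
$[-1,1]$ and unit integral. We begin with three preliminary facts.

\medskip\noindent{\em Which pulses can be used.}
Suppose that the $\Phi_k$ are Lipschitz in the hyperbolic metric,
uniformly in $k$. We claim that the Second Law implies the
non-negativity of \eqref{S}, for $\eta_{1,2}$ outside the support of
$V$, in two cases: (i) for every pulse $V$ supported in $\eta>0$;
(ii) for $V=\lambda w(\eta-s)$ with arbitrary $s$ and small enough
$\lambda$.

In both cases, $\theta''=V\theta$ has a solution that is positive and
decreasing until after the pulse and equals $C(\eta_*-\eta)$ before it,
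with $C,\eta_*>0$. In case (i), take $\theta=1$, $\theta'=-1$ at a time
after the pulse and integrate backwards, using convexity. In case (ii),
take $\eta_*>\max(0,s+1)$ and use continuity in $\lambda$. Now put
$j(y)=\int\max(y'-y,0)\,w(y')\,\D y'$ and, for large $R$,
\[
\tilde\theta(\eta)=\theta(\eta)+\frac{C\eta_*}{R}\,j(\eta+R).
\]
This function is positive, decreasing and convex. It equals $\theta$
for $\eta\geq1-R$, and $-C(1+\eta_*/R)\eta$ for $\eta\leq-1-R$. A
constant multiple of $1/\tilde\theta$ is therefore the scale factor of
an admissible universe. Its potential is $V$ plus a precursor of size
$O(R^{-2})$ near $\eta=-R$. For each $k$, the transfer matrix of the
precursor tends to the identity as $R\to\infty$. The integrand of
\eqref{S} is dominated, independently of $R$, by means of \eqref{pulse}
for the epoch between $\eta_1$ and $\eta_2$. This proves the claim.

\medskip\noindent{\em Long delays average phases.}
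Let $F(k,\zeta)$ be measurable in $k$ and continuous in $\zeta$ on the
unit circle, with $\sup_\zeta|F|$ integrable in $k$. Denote the average
over $\zeta$ by $\langle\cdot\rangle$. Approximation by Fej\'er means
and the Riemann--Lebesgue lemma give
\be
\lb{RL}
\lim_{L\to\infty}\int_0^\infty F(k,\E^{2\I kL})\,\D k
=\int_0^\infty\langle F(k,\cdot)\rangle\,\D k .
\ee

\noindent{\em A linear response of one sign vanishes.}
Let $u$ be bounded and measurable. Then
\be
\lb{sign}
I(s):={\rm Im}\int_0^\infty k\,\hat w(k)\,u(k)\,\E^{2\I ks}\,\D k\leq0
\ \mbox{ for all }s\in\mathbb R
\quad\Longrightarrow\quad u=0\ \mbox{ a.e.}
\ee
Indeed,
$\int I(s)\,\E^{-s^2/R^2}\D s
=\sqrt\pi R\;{\rm Im}\int_0^\infty k\hat wu\,\E^{-k^2R^2}\D k=O(1/R)$.
Monotone convergence gives $\int I\,\D s=0$, so the continuous function
$I$ is zero. Uniqueness of the Fourier transform yields $\hat wu=0$, and
the entire function $\hat w$ has only isolated zeros.

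\medskip
We now come to the first step. It uses three pulses, in a manner
reminiscent of the spin echo (Hahn~1950). We write $\bar\Phi(r)$ for
the mean of $\Phi$ over the circle $|z|=\tanh r$.
\begin{quote}
\textsc{Lemma 1}: {\em Let $\Phi_k(z)$ be any functions, measurable in
$k$ and Lipschitz in the hyperbolic metric uniformly in $k$. If
\eqref{S} obeys the Second Law, then for almost every $k$ there is a
number $W(k)$ such that}
\be
\lb{rigid}
\bar\Phi_k(r)=\Phi_k(0)+W(k)\ln\cosh^2r\qquad\mbox{\em for all }r\geq0 .
\ee
\end{quote}

\noindent{\em Proof.} Take two pulses $w_1,w_2$, with coefficients
$\alpha_j,\beta_j,r_j$. Fix an integer $m\geq1$ and a real $s$, and
consider
\[
V(\eta)=w_1(\eta-\tau+L)+w_2(\eta-\tau)+\lambda w(\eta-\tau-mL-s).
\]
For large $L$ the pulses are disjoint and occur in this order, and for
large $\tau$ they lie in $\eta>0$. The entropy change across the third
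pulse is therefore non-negative. Its integrand is bounded by
$C\lambda k(1+k)^{-4}$, which justifies all the limits that follow.

We first let $\tau\to\infty$. By \eqref{RL}, this replaces $\Phi_k$ by
$\bar\Phi_k$, and we may then put $\tau=0$. With $\zeta=\E^{2\I kL}$,
the coefficients after the second pulse are
\be
\lb{two}
\alpha=\alpha_2\alpha_1+\beta_2\bar\beta_1\zeta,\qquad
\bar\beta=\bar\beta_2\alpha_1+\bar\alpha_2\bar\beta_1\zeta .
\ee
By \eqref{pulse}, the third pulse changes $\ln|\alpha|^2$ by
\[
-\frac\lambda k\,{\rm Im}\Big(\hat w(k)\,\E^{2\I ks}\zeta^m\,
\frac{\bar\beta}{\alpha}\Big)+O(\lambda^2).
\]
Next we let $L\to\infty$, which by \eqref{RL} averages over $\zeta$.

Finally we divide by $\lambda$ and let $\lambda\to0$. The $\beta_j$ are
analytic in $k>0$ and, by \eqref{trace}, not identically zero. Hence
$r_1,r_2>0$ except at isolated $k$. As $\zeta$ runs around the circle,
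the squeezing parameter $r(\zeta)$ of \eqref{two} sweeps the interval
$[\,|r_2-r_1|,\,r_2+r_1]$, with non-zero derivative except at the two
ends. The Lipschitz function $\bar\Phi_k$ is thus differentiable at
$r(\zeta)$ for almost every $\zeta$. Define
\[
g_k(r):=\frac{\bar\Phi_k'(r)}{2\tanh r},\qquad
\Gamma_k(\zeta):=g_k\big(r(\zeta)\big)\,\frac{\bar\beta}{\alpha}.
\]
Since $|\Gamma_k|=|\bar\Phi_k'|/2$, this function is bounded. The limit
$\lambda\to0$ yields the hypothesis of \eqref{sign} with
$u(k)=\langle\zeta^m\Gamma_k\rangle$. Therefore, for almost every $k$,
\[
\langle\zeta^m\Gamma_k\rangle=0\qquad\mbox{for all }m\geq1 .
\]
This says that $\Gamma_k$ is the boundary value of a bounded holomorphic
function in $|\zeta|<1$.

If $0<r_1<r_2$, the only zero of the polynomial $\bar\beta(\zeta)$ lies
at $|\zeta|=\tanh r_2/\tanh r_1>1$. Then
$g_k(r(\zeta))=\Gamma_k\alpha/\bar\beta$ is also the boundary value of a
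bounded holomorphic function. Being real, it is constant. So $g_k$ is
constant almost everywhere on $(r_2-r_1,r_2+r_1)$.

Now let $w_1,w_2$ run through the countable family
$\mu\delta^{-1}w(\eta/\delta)$ with rational $\mu,\delta>0$. As
$\delta\to0$, \eqref{transfer} gives $\sinh r\to\mu/(2k)$. For every
$k$, the squeezing parameters of the family are therefore dense in
$(0,\infty)$, and the open intervals above cover $(0,\infty)$. Hence
$g_k$ is a constant $W(k)$ for almost every $k$, and integration gives
\eqref{rigid}.\hfill$\square$

\medskip
The second step concerns a single pair of modes.
\begin{quote}
\textsc{Lemma 2}: {\em Let $\rho$ be a two-mode state with finite mean
occupation number, and let $\Phi$ be given by \eqref{Phi}.\\
{\rm (a)} $\Phi$ is Lipschitz in the hyperbolic metric with constant $2$.\\
{\rm (b)} $\liminf_{r\to\infty}\bar\Phi(r)/\ln\cosh^2r\geq1$.\\
{\rm (c)} $\bar\Phi(r)\leq\Phi(0)+\ln\cosh^2r$ for all $r$.\\
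{\rm (d)} If equality holds in {\rm (c)} for all $r$, and $\rho$ commutes
with the momentum and is invariant under $c_+\leftrightarrow c_-$, then
$\rho$ is a squeezed vacuum $U(z_0)|0\rangle$.}
\end{quote}

\noindent{\em Proof.} We differentiate the entropy along a Gaussian
convolution, a technique familiar from logarithmic Sobolev inequalities
and used for Husimi functions by Carlen (1991).

Write $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$ and
$f_j(x,y)=\langle\psi_j|\E^{xc_+^\dagger+yc_-^\dagger}|0\rangle$. The
$f_j$ are entire, and
$Q=\pi^{-2}\E^{-|x|^2-|y|^2}\sum_j|f_j|^2$. Let $\ell=\ln Q$, and let
subscripts on $\ell$ denote complex derivatives. Where $Q>0$, the
Hermitian matrix
\[
\Theta:=\begin{pmatrix}1+\ell_{x\bar x}&\ell_{x\bar y}\\
\ell_{y\bar x}&1+\ell_{y\bar y}\end{pmatrix}
\]
is the complex Hessian of $\ln\sum_j|f_j|^2$. By the Cauchy--Schwarz
inequality it is non-negative, and it vanishes on an open set only if
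all $f_j$ are proportional, that is, only if $\rho$ is pure.

Because $Q$ may have zeros, we first replace $\rho$ by its average
$\rho^\epsilon$ over Gaussian displacements of variance $\epsilon$. For
each $z$, this convolves the Husimi function of $U(z)^\dagger\rho U(z)$
with a non-degenerate Gaussian whose covariance is proportional to
$\epsilon$. The result is smooth and positive, and its logarithm grows
at most quadratically. The derivatives of the logarithm have moments of
all orders, since they are polynomials in conditional moments of the
noise. This justifies the partial integrations below. As $\epsilon\to0$,
the densities converge pointwise, stay bounded and have bounded second
moments, so that $\Phi^\epsilon\to\Phi$.

Replacing $\rho$ by $U(z_1)^\dagger\rho U(z_1)$ composes $\Phi$ with an
isometry of the disc that takes $0$ to $z_1$. It is therefore enough to
compute derivatives at $z=0$. Up to a linear change of variables with
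unit determinant, the Husimi function in \eqref{Phi} is the Wigner
function of $\rho$ convolved with that of $U(z)|0\rangle$. The second
moments of the latter give
\[
Q_z=\exp\left[\frac{|z|^2(\partial_x\partial_{\bar x}
+\partial_y\partial_{\bar y})+z\,\partial_x\partial_y
+\bar z\,\partial_{\bar x}\partial_{\bar y}}{1-|z|^2}\right]Q .
\]
Let $\mathbb E$ denote the expectation with respect to $Q$. At $z=0$ we
find
$\partial_z\Phi=-\int\ell\,\partial_x\partial_yQ=\mathbb E[\ell_x\ell_y]$.
Moreover,
$\mathbb E|\ell_x|^2=-\mathbb E[\ell_{x\bar x}]\leq1$, because
$\Theta\geq0$, and likewise for $y$. Hence $|\partial_z\Phi|\leq1$. This
proves (a) for $\rho^\epsilon$, and in the limit for $\rho$.

The second derivative at $z=0$ is
\[
\partial_z\partial_{\bar z}\Phi=
-\mathbb E[\ell_{x\bar x}+\ell_{y\bar y}]
-\mathbb E[\ell_{xy\bar x\bar y}]
-\int\frac{|\partial_x\partial_yQ|^2}{Q}.
\]
Partial integration gives
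$\mathbb E[\ell_{\bar x}\ell_{xy\bar y}]
=\mathbb E[\ell_{\bar y}\ell_{xy\bar x}]
=-\mathbb E[\ell_{xy\bar x\bar y}]$, and thus
\[
\int\frac{|\partial_x\partial_yQ|^2}{Q}
=\mathbb E\big[\partial_x\partial_y(\ell_{\bar x\bar y}
+\ell_{\bar x}\ell_{\bar y})\big]
=\mathbb E\big[\ell_{x\bar x}\ell_{y\bar y}+|\ell_{x\bar y}|^2
-\ell_{xy\bar x\bar y}\big].
\]
The fourth derivatives cancel. The invariant Laplacian
$\Lc=(1-|z|^2)^2\partial_z\partial_{\bar z}$ satisfies $\Lc K=1$, and we
arrive at
\be
\lb{super}
\Lc(\Phi^\epsilon-K)=-\Delta^\epsilon(z),\qquad
\Delta^\epsilon(z):=\mathbb E\big[\Theta_{11}\Theta_{22}
+|\Theta_{12}|^2\big]\geq0 ,
\ee
where the right-hand side is evaluated in the state
$U(z)^\dagger\rho^\epsilon U(z)$. Let $\epsilon\to0$ along a sequence
and put $\Delta=\liminf\Delta^\epsilon$. Green's formula and Fatou's
lemma give, with $t=\tanh r$,
\be
\lb{Green}
\bar\Phi(r)-\Phi(0)-\ln\cosh^2r\leq
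-\frac2\pi\int_{|z|<t}\ln\frac t{|z|}\;
\frac{\Delta(z)\,\D^2z}{(1-|z|^2)^2}.
\ee
This proves (c).

For (b), pass to the two standing waves of the pair. In suitable
quadratures, the modulus of the wave function of $U(z)|x,y\rangle$ is a
Gaussian of width $\E^{-r}$ on $\mathbb R^2$. For $2<q<\infty$, its norm
in the dual space of $L^q$ is proportional to $\E^{-(1-2/q)r}$. The
Sobolev inequality bounds $\sum_j\|\psi_j\|_q^2$ in terms of the mean
occupation number. H\"older's inequality then gives
$Q_z\leq C_q\E^{-(2-4/q)r}$, so that $\Phi(z)\geq(2-4/q)r-C_q'$. Since
$q$ is arbitrary, (b) follows.

We turn to (d). By \eqref{Green}, $\Delta(z)=0$ for almost every
$z$. Fix such a $z$. The state $U(z)^\dagger\rho U(z)$ has the same
symmetries as $\rho$. By Fatou's lemma, it satisfies
$\Theta_{11}\Theta_{22}=0$ on the set $Q>0$. This set is the complement
of a proper complex analytic set, hence connected, and $\Theta$ is real
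analytic on it. So one of $\Theta_{11}$, $\Theta_{22}$ vanishes
identically. By the exchange symmetry both do, and therefore
$\Theta=0$. Thus $\rho=|\psi\rangle\langle\psi|$ is pure. It is an
eigenstate of the momentum, and the exchange symmetry makes the
eigenvalue zero. We can therefore write
\be
\lb{heat}
\langle\psi|\E^{xc_+^\dagger+yc_-^\dagger+zc_+^\dagger c_-^\dagger}
|0\rangle=\varphi(\xi,z),\quad\xi=xy,\qquad
\partial_z\varphi=\partial_\xi\varphi+\xi\,\partial_\xi^2\varphi ,
\ee
with $\varphi$ holomorphic for $\xi\in\mathbb C$, $|z|<1$. By \eqref{U},
the entire function belonging to $U(z)^\dagger|\psi\rangle$ is
\[
f(x,y)=(1-|z|^2)^{1/2}\,\E^{-\bar zxy}\,
\varphi\big((1-|z|^2)xy,z\big).
\]

We claim that $\Delta(z)>0$ whenever $\varphi(\cdot,z)$ has a simple
zero at some $\xi\neq0$. In that case $f$ vanishes on a smooth complex
curve, on which $\partial_xf\,\partial_yf\neq0$. Let $P$ be a point of
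this curve and $X\in\mathbb C^2$. All derivatives of a Husimi function
are bounded, so Taylor's theorem gives
\[
\epsilon^{-1}Q^\epsilon(P+\sqrt\epsilon X)\longrightarrow
C_P\big(|\nabla f(P)\cdot X|^2+\sigma_P\big),
\]
together with two derivatives in $X$. Here $C_P>0$, and $\sigma_P>0$
comes from the variance of the noise. Consequently,
\[
\epsilon\,Q^\epsilon\big(\Theta_{11}\Theta_{22}+|\Theta_{12}|^2\big)
\longrightarrow
\frac{2C_P\,\sigma_P^2\,|\partial_xf\,\partial_yf|^2}
{\big(|\nabla f(P)\cdot X|^2+\sigma_P\big)^3}>0 .
\]
Let $P$ range over a small piece of the curve and $X$ over the unit disc
normal to it. The volume element supplies exactly the factor $\epsilon$
on the left, and Fatou's lemma proves the claim.

Suppose now that $\varphi$ has a zero. It does not vanish identically
for any fixed $z$. Near a generic point of its zero set we thus have
$\varphi=(\xi-\xi_0(z))^n\chi$ with $n\geq1$ and $\chi\neq0$. We compare
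the lowest powers of $\xi-\xi_0$ in \eqref{heat}. If $\xi_0\equiv0$, the
right-hand side contains $n^2\xi^{n-1}\chi$, while the left-hand side is
$O(\xi^n)$. Hence $\xi_0\neq0$ for generic $z$. If $n\geq2$, the term
$n(n-1)\xi_0(\xi-\xi_0)^{n-2}\chi$ on the right is likewise
unmatched. So there is a simple zero at $\xi\neq0$ for an open set of
$z$, which contradicts $\Delta=0$ almost everywhere.

Thus $\varphi(\cdot,0)$ has no zeros. We conclude as in Hudson's (1974)
theorem. Taking $|x|=|y|$ in \eqref{heat} shows that
$|\varphi(\xi,0)|\leq\E^{|\xi|}$. By Hadamard's factorization theorem,
$\varphi(\xi,0)$ is then a multiple of $\E^{\bar z_0\xi}$.
Normalizability requires $|z_0|<1$, and $|\psi\rangle$ equals
$U(z_0)|0\rangle$ up to a phase.\hfill$\square$

\medskip\noindent{\em Proof of necessity in Theorem 1.}
Assume the Second Law. By Lemma~2(a), Lemma~1 applies, and
\eqref{rigid} holds for almost every $k$. Parts (b) and (c) of Lemma~2
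force $W(k)=1$. By part (d), $\rho_k$ is a squeezed vacuum with some
parameter $z_0(k)$. For such a state, $\Phi_k$ is $\ln\cosh^2$ of the
distance between $z$ and $z_0$:
\[
\Phi_k(z)=\ln\frac{|1-\bar z_0z|^2}{(1-|z|^2)(1-|z_0|^2)} .
\]
Now apply the single pulse $\lambda w(\eta-s)$, which is allowed for
every real $s$ by case (ii). From \eqref{pulse},
$z=-\I\lambda\hat w\,\E^{2\I ks}/(2k)+O(\lambda^2)$, and the entropy
changes by
\[
-\frac\lambda{2\pi^2}\,{\rm Im}\int_0^\infty
k\,\hat w(k)\,\bar z_0(k)\,\E^{2\I ks}\,\D k+o(\lambda).
\]
This must be non-negative for every $s$. By \eqref{sign}, $z_0=0$ almost
everywhere.\hfill$\square$


\section{Could another entropy do?}

One may suspect that Theorem~1 reflects our choice of entropy. The most
common alternative is based on the function
\[
\gamma(n)=(n+1)\ln(n+1)-n\ln n .
\]
For an initial vacuum, $\gamma(\sinh^2r)$ is the von Neumann entropy of
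the entanglement between $\vec k$ and $-\vec k$. It is also the entropy
that results from discarding the phases; compare Brandenberger {\em et
al.} (1992). For a general state with mean occupation number $n$ per
mode, $2\gamma(n)$ is the Boltzmann entropy of the pair. Lemma~1 applies
to all of these.
\begin{quote}
\textsc{Theorem 2}: {\em {\rm (a)} Let the initial state be the vacuum,
and assign to each pair an entropy $F(r)$ with $F$ Lipschitz. The Second
Law holds if and only if $F(r)=F(0)+W\ln\cosh^2r$ with $W\geq0$.\\
{\rm (b)} For the Boltzmann entropy, the Second Law fails for every
homogeneous and isotropic initial state with finite occupation numbers,
whether or not it is a product state.}
\end{quote}

\noindent{\em Proof.} Part (a) follows from Lemma~1 and \eqref{trace}.

In (b), only the second moments of the state enter. They give
\[
N:=n(z)+\tfrac12=\nu\cosh2d ,
\]
where $d$ is the distance of $z$ from a point $z_0(k)$, and
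$\nu(k)\geq1/2$ by the uncertainty relation. The function
$\Phi=2\gamma(n)$ has slope
\[
4\ln(1+1/n)\sqrt{N^2-\nu^2}\leq4\ln(1+1/n)\sqrt{n(n+1)}\leq4 ,
\]
so Lemma~1 applies. Since $\Phi=4r+O(1)$ for large $r$, the Second Law
would imply \eqref{rigid} with $W=2$. But on functions of $d$ we have
$4\Lc=\partial_d^2+2\coth(2d)\,\partial_d$, and therefore
\[
\Lc\Phi=4N\ln\frac{N+1/2}{N-1/2}-2\,\frac{N^2-\nu^2}{N^2-1/4}>4-2=2 .
\]
(For $\nu=1/2$ there is an integrable logarithm at $d=0$, where $\Phi$
is still continuously differentiable.) Green's formula gives
$\bar\Phi(r)>\Phi(0)+2\ln\cosh^2r$ for $r>0$, which is a
contradiction.\hfill$\square$

\medskip
The R\'enyi entropies of the entanglement between $\vec k$ and $-\vec k$
illustrate part (a). For order $q$, and with $t=\tanh r$, they are
\[
F_q=\frac{\ln(\cosh^{2q}r-\sinh^{2q}r)}{q-1},\qquad
\frac{F_q'(r)}{t}=\frac{2q}{q-1}\,\frac{1-t^{2q-2}}{1-t^{2q}} .
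\]
For $1/2\leq q<\infty$, including the von Neumann limit $q\to1$, the
function $F_q$ is Lipschitz and $F_q'/t$ is not constant. Each of these
entropies therefore {\em decreases}, between two de~Sitter stages, in
some expanding universe that obeys the null energy condition and starts
in the vacuum. Only $F_\infty=\ln\cosh^2r$ survives, and this coincides
with the Wehrl entropy.

Isotropy cannot be dropped from Theorem~1. If $c_-$ is in its vacuum and
$c_+$ is in any state of finite mean occupation number, then \eqref{U}
turns the Husimi function into
\[
\pi^{-1}(1-|z|^2)\,\E^{-|y+z\bar x|^2}\,Q_+\big(\sqrt{1-|z|^2}\,x\big),
\]
where $Q_+$ is the Husimi function of $c_+$. This gives
$\Phi(z)=\Phi(0)+K$. Gravitons whose momenta all lie in one half-space
thus obey \eqref{rate}, too. In contrast, Theorem~1 excludes an
isotropic thermal bath, however low its temperature.

The results have a definite scope. They concern free tensor modes on a
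classical flat background, which is the regime that the
Wheeler--DeWitt equation yields in the semiclassical limit. Scalar
modes and interactions are not treated, and Theorem~1 assumes that
different pairs start uncorrelated. The universes that exhibit a
decrease of entropy are specially tuned. They satisfy the weak energy
condition, but not necessarily the dominant one, and we give no estimate
for the size of the decrease. Nor have we derived the Second Law itself
from quantum gravity. Within this scope, however, the vacuum need not be
postulated in addition to the arrow of time: a factorized, homogeneous
and isotropic boundary condition yields the Second Law exactly when it
satisfies the quantum Weyl curvature hypothesis.


\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Ageeva, Y.~A. and Stepanov, M.~A. (2026). Cosmological
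spectroscopy: from KdV invariants to universal bounds on graviton
production. arXiv:2612.00124.
\item Ashtekar, A. and Gupt, B. (2017). Initial conditions for
cosmological perturbations. {\em Class. Quantum Grav.} {\bf 34}, 035004.
\item Beltr\'an-Palau, P., Nadal-Gisbert, S., Navarro-Salas, J., and Pla,
S. (2022). Hadamard and boundary conditions for the Big Bang quantum
vacuum. arXiv:2204.05414.
\item Brandenberger, R., Mukhanov, V., and Prokopec, T. (1992). Entropy of
a classical stochastic field and cosmological perturbations. {\em
Phys. Rev. Lett.} {\bf 69}, 3606.
\item Carlen, E.~A. (1991). Some integral identities and inequalities for
entire functions and their application to the coherent state
transform. {\em J. Funct. Anal.} {\bf 97}, 231.
\item Gasperini, M. and Giovannini, M. (1995). Von Neumann and
Shannon--Wehrl entropy for squeezed states and cosmological particle
production. arXiv:hep-th/9502112.
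\item Hahn, E.~L. (1950). Spin echoes. {\em Phys. Rev.} {\bf 80}, 580.
\item Hudson, R.~L. (1974). When is the Wigner quasi-probability density
non-negative? {\em Rep. Math. Phys.} {\bf 6}, 249.
\item Kiefer, C. (2022). On a quantum Weyl curvature hypothesis. {\em AVS
Quantum Sci.} {\bf 4}, 015607; arXiv:2111.02137.
\item Kiefer, C., Chataignier, L., and Tyagi, M. (2024). Time and its arrow
from quantum geometrodynamics? arXiv:2407.01727.
\item Killip, R. and Simon, B. (2009). Sum rules and spectral measures of
Schr\"odinger operators with $L^2$ potentials. {\em Ann. Math.} {\bf
170}, 739; arXiv:math/0608767, Eqs.~(1.27) and (1.28).
\item Kunihiro, T., M\"uller, B., Ohnishi, A., and Sch\"afer,
A. (2009). Towards a theory of entropy production in the little and big
bang. {\em Prog. Theor. Phys.} {\bf 121}, 555.
\item Lieb, E.~H. (1978). Proof of an entropy conjecture of Wehrl. {\em
Commun. Math. Phys.} {\bf 62}, 35.
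\item Penrose, R. (1979). Singularities and time-asymmetry. In {\em General
Relativity: An Einstein Centenary Survey}, edited by S.~W. Hawking and
W.~Israel (Cambridge University Press), p.~581.
\item Pusz, W. and Woronowicz, S.~L. (1978). Passive states and KMS states
for general quantum systems. {\em Commun. Math. Phys.} {\bf 58}, 273.
\item Wehrl, A. (1979). On the relation between classical and
quantum-mechanical entropy. {\em Rep. Math. Phys.} {\bf 16}, 353.
\item Zakharov, V.~E. and Faddeev, L.~D. (1971). Korteweg--de Vries
equation: a completely integrable Hamiltonian system. {\em
Funct. Anal. Appl.} {\bf 5}, 280.
\item Zeh, H.~D. (2007). {\em The Physical Basis of the Direction of Time},
5th edition (Springer, Berlin).
\item Zeldovich, Ya.~B. and Starobinsky, A.~A. (1977). Rate of particle
production in gravitational fields. {\em JETP Lett.} {\bf 26}, 252.
\end{list}

\end{document}
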